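\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf{On the invertibility of generalized spherical twists}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\dotimes}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Y.~Toda's theorem that the twist along an
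$R$-spherical object is an autoequivalence. The dual of such an object is
again $R$-spherical, and it supplies the adjoint functor. A count of
dimensions then shows that the unit and the counit are invertible. The same
count applies to $\mathbb{P}$-twists.
\end{abstract}

\section{Introduction}
In this paper, we give a short proof that the generalized spherical twists
of~\cite{To} are autoequivalences. We reduce their invertibility to a count
of dimensions of Ext groups, so that the action of the twist on morphisms
never has to be computed.

\vspace{3mm}

Let $X$ be a smooth complex projective variety of dimension $d>0$.
P.~Seidel and R.~Thomas~\cite{ST} attached an autoequivalence of $D(X)$ to
each spherical object. Y.~Toda~\cite{To} extended their construction to
certain objects which have infinitesimal deformations, such as the structure
sheaf of a flopping $(0,-2)$-curve. Let $(R,\mm)$ be a commutative artinian
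local $\CC$-algebra with $R/\mm=\CC$, and write
$\pi\colon X\times\Spec R\to X$ for the projection. Let
$\eE\in D(X\times\Spec R)$ have derived restriction $E\in D(X)$ to the closed
fibre. Following~\cite{To}, we call $\eE$ \textit{$R$-spherical} when:
\begin{itemize}
\item $\Ext^i_X(\pi_*\eE,E)$ is one dimensional for $i=0,d$, and zero for all
other $i$.
\item $E\otimes\omega_X\cong E$.
\end{itemize}
We prove the main theorem of~\cite{To}:

\begin{thm}\label{main}
Every $R$-spherical object $\eE$ gives rise to an autoequivalence $T_{\eE}$
of $D(X)$, together with distinguished triangles
$$\dR\Hom_X(\pi_*\eE,F)\dotimes_R\pi_*\eE\lr F\lr T_{\eE}(F)$$
which are natural in $F\in D(X)$.
\end{thm}

In~\cite{To}, the kernel of $T_{\eE}$ is built using Grothendieck duality
for $\pi$ and base change. Then, following D.~Ploog~\cite{Pl}, the two
criteria of T.~Bridgeland~\cite[Theorems 2.3 and 5.4]{Br} are applied to the
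spanning class $\{E\}\cup E^{\perp}$. The first criterion requires the map
$$T_{\eE}\colon\Ext^*_X(E,E)\lr\Ext^*_X(T_{\eE}(E),T_{\eE}(E))$$
to be bijective. In~\cite{To} this is inferred directly from
$T_{\eE}(E)\cong E[1-d]$, but it needs a further argument (see
Remark~\ref{example}). The theory of spherical functors~\cite{AL} provides
one. N.~Addington~\cite{Ad} verifies the corresponding bijectivity by a
diagram chase, and C.~Meachan~\cite{Me} gives a short proof by computing the
composition of the twist with its adjoint. To use these results, one must
first show that the cotwist on $D(\Spec R)$ is an equivalence, and that it
identifies the two adjoints of $(-)\dotimes_R\pi_*\eE$. These are statements
about functors, whereas the definition above only concerns the closed point
of $\Spec R$.

The proof below uses neither Bridgeland's criteria nor spherical functors,
and its only duality theorem is Serre duality on $X$. We write the kernel as
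the cone of an explicit map of complexes. Transposing this kernel amounts to
dualizing $\eE$, so a single computation on objects serves for both the twist
and its adjoint. The dimension count of Proposition~\ref{count}, which I have
not found in the literature, then finishes the proof.

Several ingredients come from earlier work. The class $\{E\}\cup E^{\perp}$
is from~\cite{Pl}, and the computation of $T_{\eE}$ on it follows~\cite{To}.
Inverting a twist by a dual twist goes back to~\cite{ST}. Along the way we
show that $R$ is Gorenstein; for deformations of sheaves this is due to
Y.~Kawamata~\cite[Lemma 6.2]{Ka}, see also~\cite{DW}. The splittings given by
the triangle identities are used in~\cite{Ad} and~\cite{Me}.
Proposition~\ref{count} may be viewed as a numerical analogue
of~\cite[Lemma A1.1.1]{Jo}, applied in~\cite{Me}, by which a unit is
invertible as soon as its source and target are isomorphic functors. We
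include proofs of all the ingredients that Theorem~\ref{main} requires.

In Section~\ref{ptwist}, we apply the same count to the $\mathbb{P}$-twists
of~\cite{HT}.

\subsection*{Notations and conventions}
\begin{itemize}
\item $D(-)$ is the bounded derived category of coherent sheaves. Functors
and adjunctions are $\CC$-linear, and complexes follow the Koszul sign rule.
The assumptions $d>0$ and $R/\mm=\CC$ are implicit in~\cite{To}.
\item $F^{\vee}=\dR\hH om_{\oO_X}(F,\oO_X)$ is always the dual over $\oO_X$,
and $V^*$ is the dual of a vector space $V$.
\item $p_1,p_2\colon X\times X\to X$ are the projections and $\Delta$ is the
diagonal. The functor with kernel $\kK\in D(X\times X)$ is
$F\mapsto\dR p_{2*}(p_1^*F\dotimes\kK)$.
\item For $F,G\in D(X)$ we put
$$h(F,G)=\sum_i\dim\Ext^i_X(F,G),\qquad E^{\perp}=\{F\mid h(E,F)=0\}.$$
The number $h(F,G)$ is finite and is unchanged by shifting $F$ or $G$. Serre
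duality gives $h(F,G)=h(G,F\otimes\omega_X)$.
\end{itemize}

\section{Invertibility of generalized spherical twists}
We begin with the dimension count. Its hypotheses involve only isomorphism
classes of objects.

\begin{prop}\label{count}
Let $E\in D(X)$ satisfy $E\otimes\omega_X\cong E$. Let $\Phi$ and $\Psi$ be
exact endofunctors of $D(X)$, with $\Psi$ left adjoint to $\Phi$. Suppose
that for every $G\in\Omega=\{E\}\cup E^{\perp}$, both $\Phi G$ and $\Psi G$
are isomorphic to shifts of $G$. Then $\Phi$ and $\Psi$ are mutually inverse
equivalences.
\end{prop}
\textit{Proof}.
Up to isomorphism, $\Omega$ is stable under $\otimes\,\omega_X$. So for
$G\in\Omega$ and any $F\in D(X)$,
\begin{align*}
h(G,\Phi F)&=h(\Psi G,F)=h(G,F),\\
h(G,\Psi F)&=h(\Psi F,G\otimes\omega_X)=h(F,\Phi(G\otimes\omega_X))
=h(F,G\otimes\omega_X)=h(G,F).
\end{align*}
Thus both functors preserve $h(G,-)$. Let $N$ be the cone of the unit
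$F\to\Phi\Psi F$, and let $N'[1]$ be the cone of the counit
$\Psi\Phi F\to F$. By the triangle identities, $\Psi$ takes the unit to a
split monomorphism and $\Phi$ takes the counit to a split epimorphism. Hence
$$\Psi\Phi\Psi F\cong\Psi F\oplus\Psi N,\qquad
\Phi\Psi\Phi F\cong\Phi F\oplus\Phi N'.$$
Applying $h(G,-)$, we get $h(G,N)=h(G,N')=0$ for all $G\in\Omega$. The choice
$G=E$ shows that $N\in\Omega$, and then the choice $G=N$ shows that $N=0$. In
the same way $N'=0$. $\quad\square$

\vspace{3mm}

Now let $\eE$ be $R$-spherical. It is represented by a bounded complex $P$ of
locally free $\oO_X\otimes R$-modules of finite rank. Indeed, take a bounded
above resolution $V^{\bullet}$ by such modules. Since $E$ is bounded and $X$
is smooth, for $n\ll0$ the cokernel $Z$ of $V^{n-1}\to V^n$ satisfies
$\mathrm{Tor}_1(Z,\oO_x)=H^{n-1}(E\dotimes\oO_x)=0$ at all closed points $x$.
So $Z$ is locally free, and we may truncate there.

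As a complex of $\oO_X$-modules $P$ is $\pi_*\eE$, and we take $E=P/\mm P$.
We write $T_P$ for $T_{\eE}$, and let $R$ act on
$P^{\vee}=\hH om_{\oO_X}(P,\oO_X)$ through its action on $P$. The following
is Theorem~\ref{main}, together with a formula for the inverse.

\begin{thm}\label{equ}
There is an autoequivalence $T_P$ of $D(X)$ with distinguished triangles
\begin{equation}\label{tri}
\dR\Hom_X(P,F)\dotimes_R P\lr F\lr T_P(F),
\end{equation}
natural in $F$. Moreover $P^{\vee}$ is $R$-spherical, and
$T_P^{-1}(G)\cong T_{P^{\vee}}(G^{\vee})^{\vee}$.
\end{thm}
\textit{Proof}.
\textit{Step 1: the kernel.} The evaluation pairing of $P^{\vee}$ with $P$ is
$R$-balanced. Let $T_P$ be the functor with kernel
$$\kK_P=\Cone\left(\ev\colon
p_1^*P^{\vee}\otimes_{\oO_{X\times X}\otimes R}p_2^*P\lr\oO_{\Delta}\right).$$
Represent $F$ by a bounded complex of vector bundles, and compute
$\dR p_{2*}$ using a finite affine cover $\mathfrak{U}$ of the first factor.
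Then $\ev$ induces the map
\begin{equation}\label{cech}
C^{\bullet}(\mathfrak{U},\hH om_{\oO_X}(P,F))\otimes_R P\lr
\mathcal{C}^{\bullet}(\mathfrak{U},F),\qquad
\varphi\otimes v\longmapsto\varphi(v),
\end{equation}
where $C^{\bullet}$ is the \v{C}ech complex and the target is the \v{C}ech
resolution of $F$. Since $P$ is bounded and flat over $R$, this
gives~\eqref{tri}.

\vspace{2mm}

\textit{Step 2: the values on $E$ and $E^{\perp}$.} We claim that
\begin{equation}\label{values}
T_P(E)\cong E[1-d],\qquad T_P(F)\cong F\quad(F\in E^{\perp}).
\end{equation}
For a finite $R$-module $M$, a composition series of $M$ exhibits
$M\otimes_RP$ as an iterated extension of copies of $E$. Taking $M=R$, we get
$\dR\Hom_X(P,F)=0$ for $F\in E^{\perp}$, and hence the second isomorphism.
Also, if $a$ and $b$ are the least and greatest $i$ with $\hH^i(E)\neq0$,
then
\begin{equation}\label{range}
\hH^i(M\otimes_RP)=0\qquad\mbox{for }i\notin[a,b].
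\end{equation}

The quotient map $q\colon P\to E$ has kernel $\mm\otimes_RP$, so it is
surjective on $\hH^b$ by~\eqref{range}. Thus $q$ is non-zero in $D(X)$, and
spans $\Hom_X(P,E)$. Since $\mm$ kills $q$, the rule $1\mapsto q$ is a map of
complexes of $R$-modules
$\CC\to C^{\bullet}(\mathfrak{U},\hH om_{\oO_X}(P,E))$. By the assumption on
$\Ext^*_X(P,E)$, the cohomology of its cone is one dimensional and lies in
degree $d$. So the cone is quasi-isomorphic to $\CC[-d]$ over $R$. Tensoring
with $P$, we obtain a distinguished triangle
$$E\stackrel{u}{\lr}\dR\Hom_X(P,E)\dotimes_RP\lr E[-d].$$
By~\eqref{cech} we have $\ev\circ\,u=\id_E$. The octahedral axiom now gives
$T_P(E)\cong\Cone(u)[1]\cong E[1-d]$.

\vspace{2mm}

\textit{Step 3: $P^{\vee}$ is $R$-spherical.} From $E\otimes\omega_X\cong E$
we get $E^{\vee}\otimes\omega_X\cong E^{\vee}$ and, by Serre duality,
\begin{equation}\label{serre}
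\Ext^i_X(P^{\vee},E^{\vee})\cong\Ext^i_X(E,P)\cong\Ext^{d-i}_X(P,E)^*.
\end{equation}
So it suffices to show that the terms of $P^{\vee}$ are locally free over
$\oO_X\otimes R$, and that $P^{\vee}/\mm P^{\vee}\cong E^{\vee}$.

Let $\Soc R\neq0$ be the annihilator of $\mm$. Each non-zero $s\in\Soc R$
gives an exact sequence
$$0\lr E\stackrel{s}{\lr}P\lr(R/sR)\otimes_RP\lr0,$$
whose first map is injective on $\hH^a$ by~\eqref{range}. Hence the linear
map $\Soc R\to\Hom_X(E,P)$ is injective, and $\Soc R=\CC s$
by~\eqref{serre}. Since $R^*/\mm R^*=(\Soc R)^*$, the module $R^*$ is cyclic,
and so $R^*\cong R$ by comparing dimensions. Each term of $P^{\vee}$ is
locally a sum of copies of $\oO_X\otimes R^*$, and is therefore locally free.
On each copy the dual map $s^{\vee}\colon P^{\vee}\to E^{\vee}$ is given by
the restriction $R^*\to(\CC s)^*$, so it is surjective with kernel
$\mm P^{\vee}$.

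\vspace{2mm}

\textit{Step 4: the adjoint.} Put $\Psi(G)=T_{P^{\vee}}(G^{\vee})^{\vee}$.
As $P^{\vee\vee}\cong P$, exchanging the factors of $X\times X$ takes $\kK_P$
to $\kK_{P^{\vee}}$. The projection formulas for $p_2$ and $p_1$ thus give
natural isomorphisms
\begin{equation}\label{adj}
\begin{aligned}
\Hom_X(G,T_P(F))
&\cong H^0(X\times X,\ p_1^*F\dotimes\kK_P\dotimes p_2^*G^{\vee})\\
&\cong H^0(X,\ F\dotimes T_{P^{\vee}}(G^{\vee}))\\
&\cong\Hom_X(\Psi(G),F).
\end{aligned}
\end{equation}
So $\Psi$ is left adjoint to $T_P$. By Step 3 we may apply~\eqref{values} to
$P^{\vee}$. This gives $\Psi(E)\cong E[d-1]$. It also gives $\Psi(F)\cong F$
for $F\in E^{\perp}$, because $h(E^{\vee},F^{\vee})=h(F,E)=h(E,F)=0$. By
Proposition~\ref{count}, $T_P$ is an equivalence with inverse $\Psi$.
$\quad\square$

\begin{rmk}
The complex $P^{\vee}$ represents $\dR\hH om(\eE,\pi^!\oO_X)$, so $\kK_P$ is
an explicit model of the kernel constructed in~\emph{\cite{To}}.
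\end{rmk}

\begin{rmk}\label{example}
The hypothesis on $\Psi G$ in Proposition~\ref{count} cannot be omitted, so
invertibility is not a formal consequence of~\eqref{values}. Let $X$ be an
elliptic curve, $x\neq y$ two points, and $L$ a non-trivial line bundle of
degree zero. For $E=\oO_X\oplus\oO_x$ we have $E^{\perp}=0$, since an object
of $E^{\perp}$ has finite support and no hypercohomology. The functor
$$\Phi(F)=\left(\dR\Gamma(F\dotimes\oO_y)\otimes_{\CC}\oO_X\right)\oplus
\left(\dR\Gamma(F\otimes L)\otimes_{\CC}\oO_x\right)$$
is given by a kernel and satisfies $\Phi(E)\cong E$. It is not an
equivalence, because $\Phi(\oO_z)\cong\oO_x$ for every point $z\neq y$.
\end{rmk}

\section{Invertibility of $\mathbb{P}$-twists}\label{ptwist}
We give a second application of Proposition~\ref{count}. Let $E\in D(X)$ be a
$\mathbb{P}^n$-object in the sense of~\cite{HT}, that is:
\begin{itemize}
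\item $\Ext^*_X(E,E)\cong\CC[\theta]/(\theta^{n+1})$ as graded rings, with
$\deg\theta=2$.
\item $E\otimes\omega_X\cong E$.
\end{itemize}
Consider the morphism
$$H_E=\theta^{\vee}\boxtimes\id-\id\boxtimes\,\theta\colon
E^{\vee}\boxtimes E[-2]\lr E^{\vee}\boxtimes E.$$
By~\cite[Lemma 2.1]{HT}, the trace $E^{\vee}\boxtimes E\to\oO_{\Delta}$
factors through a unique morphism $t_E\colon\Cone(H_E)\to\oO_{\Delta}$. The
$\mathbb{P}$-twist $\mathsf{P}_E$ is the functor with kernel $\Cone(t_E)$.
By~\cite[Lemma 2.5]{HT},
\begin{equation}\label{pvalues}
\mathsf{P}_E(E)\cong E[-2n],\qquad
\mathsf{P}_E(F)\cong F\quad(F\in E^{\perp}).
\end{equation}
From these two facts we recover~\cite[Proposition 2.6]{HT}.

\begin{thm}
The functor $\mathsf{P}_E$ is an autoequivalence of $D(X)$, with inverse
$G\mapsto\mathsf{P}_{E^{\vee}}(G^{\vee})^{\vee}$.
\end{thm}
\textit{Proof}.
The dual $E^{\vee}$ is a $\mathbb{P}^n$-object with generator
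$\theta^{\vee}$. Exchanging the factors of $X\times X$ takes $H_E$ to
$-H_{E^{\vee}}$, and the trace of $E$ to that of $E^{\vee}$. By the
uniqueness of $t_{E^{\vee}}$, it takes $\Cone(t_E)$ to $\Cone(t_{E^{\vee}})$.
Step 4 in the proof of Theorem~\ref{equ} now applies, with~\eqref{pvalues} in
place of~\eqref{values}. $\quad\square$

\end{document}
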